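\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\met}{\mathscr R}
\newcommand{\pos}{\mathscr P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

\title[Least area spheres and constrained PSC metrics]{Least area spheres and spaces of constrained positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carlotto and Li that, on a compact orientable 3-manifold, the spaces of positive scalar curvature metrics with mean-convex, weakly mean-convex or minimal boundary are empty or contractible. Instead of running an equivariant Ricci flow on the double, we cut the double near its least area essential spheres and argue by induction. This reduces the theorem, for boundaries of any genus, to the result of Bamler and Kleiner for closed spherical space forms without symmetry.
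\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a compact 3-manifold with boundary $X$, connected and orientable. For a Riemannian metric $g$ on $X$ we write $R_g$ for the scalar curvature and $H_g$ for the mean curvature of $\partial X$. Inside the space of metrics of positive scalar curvature (PSC for short), the conditions $H_g>0$, $H_g\geq0$ and $H_g=0$ single out three subspaces, whose homotopy type was determined by Carlotto and Li \cite{CL}. The purpose of this article is to give a simpler proof of their result.

\begin{theorem}\label{thm:main}
Each of the spaces $\met_{R>0,H>0}$, $\met_{R>0,H\geq0}$ and $\met_{R>0,H=0}$ of metrics on $X$ is either empty or contractible.
\end{theorem}

For closed 3-manifolds, Marques \cite{Mar} proved that the moduli space of PSC metrics is path-connected, and Bamler and Kleiner \cite{BK} that the space of PSC metrics is contractible when not empty. Doubling turns Theorem \ref{thm:main} into a statement about PSC metrics that are invariant under a reflection. It is not a formal consequence of the closed case, since the fixed set of an involution of a contractible space need not be contractible. Accordingly, the proof in \cite{CL} rebuilds the machinery of \cite{BK} in the presence of a reflection: families of singular Ricci flows, the rounding of high curvature regions, and partial homotopies. It also uses the boundary deformations of B\"ar and Hanke \cite{BH}, and a separate proof that the three spaces are absolute neighbourhood retracts. Chow and Y.~Li \cite{ChL} extended the Ricci flow argument to all compact groups. Very recently Frenck and Kazaras \cite{FK} deduced weak contractibility from the closed case when $\partial X$ consists of spheres. Their argument goes through PSC metrics that are products near the boundary, and these do not exist when a boundary component has positive genus.

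Our proof covers every genus and involves no geometric flow. From \cite{BK} we take only the final statement, only for spherical space forms, and with no group action (Theorem \ref{thm:BK}). The other substantial inputs are the topological classification of closed PSC 3-manifolds (Theorem \ref{thm:class}) and the classical theory of least area spheres (Theorem \ref{thm:MY} and Schoen's curvature estimate). No result of \cite{BH,CL,ChL,FK} is used.

We divide the proof into three statements. Let $Y$ be a compact 3-manifold, possibly disconnected and possibly without boundary. We call a metric $g$ on $Y$ \emph{positive} if
\begin{equation}\label{eq:Q}
Q_g(u)=\int_Y\big(8|du|^2+R_gu^2\big)+2\int_{\partial Y}H_gu^2>0\qquad\text{for all }u\in W^{1,2}(Y)\setminus\{0\},
\end{equation}
and we let $\pos(Y)$ be the space of positive metrics. It is an open subset of the Fr\'echet space of symmetric $2$-tensors. The first statement replaces the three constrained spaces by this one open set.

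\begin{theorem}\label{thm:conformal}
The inclusion of each of $\met_{R>0,H>0}$, $\met_{R>0,H\geq0}$, $\met_{R>0,H=0}$ into $\pos(X)$ is a homotopy equivalence.
\end{theorem}

Let now $M$ be the double of $X$, let $f$ be the reflection exchanging its halves, and let $\pos^f(M)$ be the space of $f$-invariant positive metrics.

\begin{theorem}\label{thm:double}
If $\pos(X)$ is not empty, then $M$ carries a PSC metric. If $\pos^f(M)$ is weakly contractible, then so is $\pos(X)$.
\end{theorem}

The third statement is the heart of the matter.

\begin{theorem}\label{thm:weak}
If the double $M$ carries a PSC metric, then $\pos^f(M)$ is weakly contractible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If one of the three spaces is not empty, neither is $\pos(X)$. By Theorems \ref{thm:double} and \ref{thm:weak}, $\pos(X)$ is then weakly contractible. A weakly contractible open subset of a Fr\'echet space is contractible \cite[Theorems 5 and 15]{Pal}, so Theorem \ref{thm:conformal} gives the conclusion.
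\end{proof}

Let us describe the proof of Theorem \ref{thm:weak}. Given an invariant system $S$ of disjoint essential spheres in $M$, consider the invariant metrics that remain positive when $M$ is cut open along $S$. Surgery along $S$ simplifies $M$, and by induction these metrics form a weakly contractible set. Each invariant PSC metric lies in such a set: it suffices to cut next to its essential spheres of least area. By a theorem of Meeks and Yau \cite{MY} these spheres never cross each other, so the cuts chosen for nearby metrics can be made disjoint. The decisive point is that least area spheres exist for \emph{all} metrics, whatever their curvature. We may therefore fill a sphere of invariant PSC metrics by a disc of arbitrary invariant metrics, and use that disc only to decide where to cut. The required filling by positive metrics is then built one simplex at a time.

Several ingredients are adapted from earlier work. Theorem \ref{thm:conformal} is the familiar convexity of conformal factors, as in \cite{AB1,Mar}. The passage to the double follows \cite{CL}, from which we also borrow the word \emph{reflexive}. Lemma \ref{lem:interp} is a variant of the approximation theorems of Kobayashi \cite{Kob} and Akutagawa--Botvinnik \cite{AB1}. Proposition \ref{prop:surgery} is a conformal, equivariant relative of the surgery theorems of Gromov--Lawson \cite{GL80} and Chernysh \cite{Che} and of the main results of \cite{AB2,FK}. The removal and inflation of small balls in its proof is an idea from \cite{BK}. Finally, our use of least area spheres is analogous to Ivanov's use of short geodesics to compare Teichm\"uller space with the complex of curves \cite{Iva}. The contribution of this article is the induction of Section \ref{sec:induction}, together with the choice of spheres in families that makes it work.

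Theorems \ref{thm:conformal} and \ref{thm:double} are proved in Section \ref{sec:conformal}. In Section \ref{sec:induction} we derive Theorem \ref{thm:weak} from two propositions, which are the subject of Sections \ref{sec:surgery} and \ref{sec:spheres}. Appendix \ref{app:interp} contains the proof of Lemma \ref{lem:interp}.

\medskip
\noindent\textbf{Notation and conventions.}
Manifolds and metrics are smooth, and spaces of metrics carry the smooth topology. A \emph{family} is a continuous map from a compact metric space. A space is \emph{weakly contractible} if, for every $n\geq0$, every map from $\partial D^n$ into it extends to the closed disc $D^n$; the case $n=0$ says that the space is not empty. The mean curvature of a boundary is the divergence of the outward unit normal $\nu$, so that $H=2$ for the Euclidean unit ball. If $\Sigma$ is a closed two-sided surface in the interior of $Y$, then $Y|\Sigma$ is the compact manifold obtained by cutting along $\Sigma$; its boundary contains two copies of $\Sigma$. When disjoint charts $x$ have been fixed around finitely many points, $B(r)$ is the union of the balls $\{|x|<r\}$. A sphere, or a map from $S^2$, is \emph{essential} if it is not null-homotopic.

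\section{Positive metrics: conformal changes and doubling}\label{sec:conformal}

Set $L_g=-8\Delta_g+R_g$ and $B_g=4\partial_\nu+H_g$. For a smooth function $w>0$ one has
\begin{equation}\label{eq:conf}
R_{w^4g}=w^{-5}L_gw,\qquad H_{w^4g}=w^{-3}B_gw,\qquad Q_{w^4g}(u)=Q_g(wu).
\end{equation}
The maps from $W^{1,2}(Y)$ to $L^2(Y)$ and $L^2(\partial Y)$ are compact, so \eqref{eq:Q} is equivalent to the coercivity of $Q_g$ on $W^{1,2}(Y)$. This is why $\pos(Y)$ is open.

\begin{lemma}\label{lem:basic}
Let $g$ be a metric on a compact 3-manifold $Y$.
\begin{enumerate}
\item Positivity depends only on the conformal class of $g$. It holds if some $w>0$ satisfies $L_gw>0$ and $B_gw\geq0$.
\item If $g$ is positive and $c\in\{0,1\}$, then the problem $L_gw=1$, $B_gw=c$ has a unique solution. It is a positive function and depends continuously on $g$.
\item If $g$ is positive on $Y|\Sigma$, then it is positive on $Y$.
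\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:conf}. In (2), existence, uniqueness and continuity follow from coercivity and elliptic regularity. Testing the equation with $v=\min\{w,0\}$ gives $Q_g(v)=\int_Yv+2c\int_{\partial Y}v\leq0$, so $w\geq0$. At an interior zero we would have $L_gw\leq0$, and at a boundary zero $B_gw<0$ by the Hopf lemma; hence $w>0$. For (3), the two copies of $\Sigma$ have opposite mean curvatures, so their contributions to \eqref{eq:Q} cancel for $u\in W^{1,2}(Y)$.
\end{proof}

In particular, multiplying a family of positive metrics by a family of positive functions does not change its homotopy class, as the factors can be joined linearly to $1$.

\begin{proof}[Proof of Theorem \ref{thm:conformal}]
Let $\met_*$ be one of the three spaces. Take $c=1$ for the condition $H>0$ and $c=0$ otherwise, and let $w_g$ be given by Lemma \ref{lem:basic}(2). For $\tau\in[0,1]$ the function $w=1-\tau+\tau w_g$ satisfies
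\[
L_gw=(1-\tau)R_g+\tau,\qquad B_gw=(1-\tau)H_g+\tau c.
\]
Thus the homotopy $(g,\tau)\mapsto w^4g$ preserves both $\pos(X)$ and $\met_*$, starts at the identity, and ends at a map into $\met_*$.
\end{proof}

The same argument shows that, for closed $Y$, the space of PSC metrics is homotopy equivalent to $\pos(Y)$.

Positive metrics can be prescribed near a point, or near the boundary, by plain linear interpolation. The following statement is proved in Appendix \ref{app:interp}.

\begin{lemma}\label{lem:interp}
Let $(g_s)$ be a family in $\pos(Y)$ and let $(b_s)$ be a family of metrics on a neighbourhood of a set $Z\subset Y$. Assume one of the following:
\begin{enumerate}
\item[(a)] $Y$ is closed, $Z$ is finite, and $t=|x|$ in charts centred at the points of $Z$;
\item[(b)] $Z=\partial Y$, $t\geq0$ is a collar coordinate, and $b_s$ and $g_s$ induce the same metric on $Z$ for each $s$.
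\end{enumerate}
Then there is a smooth function $\chi=\chi(t)$ with values in $[0,1]$, equal to $1$ near $Z$ and supported in any prescribed neighbourhood of $Z$, such that $g_s+\tau\chi\,(b_s-g_s)$ is positive for all $s$ and all $\tau\in[0,1]$.
\end{lemma}

Note that the interpolated metrics inherit every common symmetry of $g_s$, $b_s$ and $t$.

\begin{proof}[Proof of Theorem \ref{thm:double}]
For a metric in $\pos^f(M)$ the surface $\partial X=\Fix(f)$ is totally geodesic. Testing with even functions, we see that restriction defines a map $\pos^f(M)\to\pos(X)$.

Let $t$ be the collar coordinate used to define the smooth structure of $M$. By Lemma \ref{lem:interp}(b), with $b_s=dt^2+g_s|_{\partial X}$, any family $(g_s)$ in $\pos(X)$ is homotopic to a family of metrics that are products near $\partial X$. These double to smooth invariant metrics, which are positive by Lemma \ref{lem:basic}(3). So every family in $\pos(X)$ lifts to $\pos^f(M)$ up to homotopy. Both assertions follow, since a positive metric on $M$ is conformal to a PSC metric.
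\end{proof}

We shall also use, twice, the standard conformal blow-up at a point.

\begin{lemma}\label{lem:blowup}
Let $Y$ be closed, and let $(h_s)$ be a family in $\pos(Y)$ with $h_s=|dx|^2$ on coordinate balls $B(r_0)$ around a finite set $Z$. Let $u_s>0$ solve $L_{h_s}u_s=1$, and let $\psi\geq0$ be a radial cutoff function supported in $B(r_0)$ and equal to $1$ near $Z$. There is $\delta>0$ such that
\begin{equation}\label{eq:w}
w_{s,\eta}=u_s+\delta\,\psi\,(|x|^2+\eta^2)^{-1/2}
\end{equation}
satisfies $L_{h_s}w_{s,\eta}>0$ for all $s$ and all $\eta\in[0,1]$ (away from $Z$, if $\eta=0$).
\end{lemma}

\begin{proof}
The function $(|x|^2+\eta^2)^{-1/2}$ is superharmonic on $\mathbb R^3$, and the terms involving derivatives of $\psi$ are bounded independently of $\eta$. Hence $L_{h_s}w_{s,\eta}\geq1-C\delta$.
\end{proof}

\section{Weak contractibility by induction}\label{sec:induction}

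In this section we prove Theorem \ref{thm:weak}, assuming Propositions \ref{prop:surgery} and \ref{prop:spheres} below. These are the two results on closed PSC manifolds that we quote.

\begin{theorem}[Perelman \cite{Per}, with \cite{GL80,GL83,SY}]\label{thm:class}
A closed, connected, orientable 3-manifold carries a PSC metric if and only if it is a connected sum of spherical space forms and copies of $S^2\times S^1$.
\end{theorem}

\begin{theorem}[{a special case of \cite[Theorem 1.1]{BK}}]\label{thm:BK}
The space of PSC metrics on a three-dimensional spherical space form is contractible.
\end{theorem}

By uniqueness of the prime decomposition, the class of manifolds in Theorem \ref{thm:class} is closed under passing to connected summands. A member with finite fundamental group is a spherical space form. Any other member contains an essential sphere, either in a summand $S^2\times S^1$ or separating two non-trivial summands. See \cite{Hem} for these and the other basic facts of 3-manifold topology used below.

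For the induction we must allow disconnected doubles.

\begin{definition}
A \emph{reflexive manifold} $(M,f)$ is a closed orientable 3-manifold $M$ with a smooth involution $f$, such that $\Fix(f)$ is a possibly empty surface whose complement is the disjoint union of two open sets, the \emph{halves}, exchanged by $f$. Equivalently, $M$ is the double of a compact orientable manifold, where a closed component doubles to two copies of itself.

A \emph{sphere system} $S\subset M$ is a non-empty $f$-invariant union of finitely many disjoint embedded spheres. It is \emph{essential} if all these spheres are; parallel spheres are allowed. We let $\pos^f(M;S)$ be the space of invariant metrics on $M$ that are positive on $M|S$.
\end{definition}

By Lemma \ref{lem:basic}(3), for sphere systems $S\subset S'$ we have
\begin{equation}\label{eq:mono}
\pos^f(M;S')\subset\pos^f(M;S)\subset\pos^f(M).
\end{equation}

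Let us define surgery along $S$. Since smooth involutions of $S^2$ are conjugate to orthogonal ones, $S$ has an invariant metric $\gamma_*$ of curvature $1$. Fix one, and fix a bicollar $S\times(-1,1)$ on which $f(y,t)=(f(y),\pm t)$. Setting $|x|=e^{|t|}$ identifies a collar of each boundary sphere of $M|S$ with $\{1\leq|x|<e\}\subset\mathbb R^3$, in such a way that
\begin{equation}\label{eq:cyl}
dt^2+\gamma_*=|x|^{-2}|dx|^2.
\end{equation}
Filling in the unit balls gives a closed manifold $M_S$ with $M|S=M_S\setminus B(1)$. In these charts $f$ is given by orthogonal maps, so it extends to $M_S$.

The pair $(M_S,f)$ is again reflexive. Indeed, an annulus $\{1<|x|<e\}$ that is not preserved by $f$ lies in one half of $M$. An annulus that is preserved must meet the surface $\Fix(f)$, so $f$ acts on it as the reflection in a plane. In both cases the decomposition into halves extends radially over the ball.

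\begin{proposition}\label{prop:surgery}
Let $S$ be a sphere system in a reflexive manifold $(M,f)$. If $\pos^f(M_S)$ is weakly contractible, then so is $\pos^f(M;S)$.
\end{proposition}

\begin{proposition}\label{prop:spheres}
Let $(M,f)$ be a reflexive manifold that contains an essential sphere, with $M/f$ connected, and let $n\geq0$. Every map $\partial D^n\to\pos^f(M)$ is homotopic to a map $s\mapsto g_s$ with the following property. There are a triangulation of $D^n$ and an essential sphere system $S_\sigma$ for each simplex $\sigma$, such that:
\begin{enumerate}
\item $S_\sigma\subset S_{\sigma'}$ whenever $\sigma'$ is a face of $\sigma$;
\item $g_s\in\pos^f(M;S_\sigma)$ whenever $s\in\sigma\subset\partial D^n$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We prove the statement for all reflexive manifolds $(M,f)$ such that $M$ carries a PSC metric, not necessarily invariant. This hypothesis passes from $M$ to every $M_S$, whose components are connected summands of components of $M$. Let $\rk(M)$ be the maximum, over the components of $M$, of the least number of generators of the fundamental group. We argue by induction on $\rk(M)$. Since $\pos^f(M)$ is a product over the components of $M/f$, we may assume that $M$ is the double of a connected manifold $X$.

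\smallskip
\emph{Case 1: the components of $M$ have finite fundamental group.} This includes the case $\rk(M)=0$ and does not use the inductive hypothesis. If $\partial X=\emptyset$, then $X$ is a spherical space form and $\pos^f(M)\cong\pos(X)$ is contractible by Theorem \ref{thm:BK}.

If $\partial X\neq\emptyset$, then $\pi_1(X)$ is finite because $X$ is a retract of $M$. Poincar\'e duality gives $b_1(\partial X)\leq2b_1(X)=0$, so $S=\partial X$ is a sphere system. The manifold $M_S$ consists of two spherical space forms exchanged by $f$, which is the situation just treated. By Proposition \ref{prop:surgery}, $\pos^f(M;S)$ is weakly contractible. This space equals $\pos^f(M)$, because invariant positive metrics restrict to positive metrics on $X$.

\smallskip
\emph{Case 2: the components of $M$ have infinite fundamental group.} Then $M$ contains an essential sphere. We claim that $\rk(M_S)<\rk(M)$ for every essential sphere system $S$. By invariance, $S$ meets each component of $M$. Surgery on one essential sphere splits the fundamental group of that component as $G*\mathbb Z$ or as $G_1*G_2$, where $G$, or $G_1$ and $G_2$, are the groups of the resulting manifolds. Neither $G_i$ is trivial, for otherwise the sphere would bound a contractible manifold. By Grushko's theorem, ranks add under free products. So the first surgery in each component strictly lowers the rank, and the remaining ones do not raise it. This proves the claim.

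By the inductive hypothesis and Proposition \ref{prop:surgery}, $\pos^f(M;S)$ is therefore weakly contractible for every essential sphere system $S$.

Consider a map $\partial D^n\to\pos^f(M)$, which we may take to be as in Proposition \ref{prop:spheres}. We extend it over the simplices not contained in $\partial D^n$, in order of increasing dimension, so that every simplex $\sigma$ is mapped into $\pos^f(M;S_\sigma)$. For simplices in $\partial D^n$ this condition holds by (2). If it holds for the proper faces of $\sigma$, then $\partial\sigma$ is mapped into $\pos^f(M;S_\sigma)$ by (1) and \eqref{eq:mono}. As this space is weakly contractible, the map extends over $\sigma$ as required. By \eqref{eq:mono}, the outcome is a map $D^n\to\pos^f(M)$.
\end{proof}

\section{Surgery along invariant sphere systems}\label{sec:surgery}

\begin{proof}[Proof of Proposition \ref{prop:surgery}]
Let $(g_s)_{s\in\partial D^n}$ be a family in $\pos^f(M;S)$. We have to extend it over $D^n$, and may first deform it within $\pos^f(M;S)$. Write $Y=M|S$. When Lemma \ref{lem:interp}(b) is applied to $Y$, with collar coordinate $|t|$ and with smooth invariant metrics $b_s$ on the bicollar, it produces smooth invariant metrics on $M$.

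\smallskip
\emph{First step: we arrange that $g_s=dt^2+\gamma_*$ on a fixed neighbourhood of $S$.}
Given a metric $\gamma$ on $S$, with Gauss curvature $K_\gamma$, solve on each component
\[
\Delta_\gamma\phi=K_\gamma-\frac{4\pi}{\operatorname{area}(\gamma)},\qquad\int\phi=0,
\]
and set $P(\gamma)=e^{2\phi}\gamma$. This metric has curvature $e^{-2\phi}\,4\pi/\operatorname{area}(\gamma)>0$, it is invariant if $\gamma$ is, and $P(\gamma_*)=\gamma_*$. Thus
\[
\gamma_{s,\tau}=P\big((1-\tau)\,g_s|_S+\tau\gamma_*\big),\qquad\tau\in[0,1],
\]
is a family of smooth paths of invariant, positively curved metrics, from a metric conformal to $g_s|_S$ to $\gamma_*$. After an invariant conformal change, $g_s$ induces $\gamma_{s,0}$ on $S$. By Lemma \ref{lem:interp}(b) we may then assume that $g_s=dt^2+\gamma_{s,0}$ on $\{|t|\leq3\eps\}$, for some $\eps>0$.

Choose even cutoff functions $\alpha,\beta$ with values in $[0,1]$. We take $\alpha$ supported in $(-3\eps,3\eps)$ and equal to $1$ on $[-2\eps,2\eps]$, and $\beta$ supported in $(-\eps,\eps)$ and equal to $1$ near $0$. On $\{|t|\leq3\eps\}$ replace $g_s$ by
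\[
(1+\ell\alpha(t))^2dt^2+\gamma_{s,\tau\beta(t)}.
\]
For $\tau=0$ this is a PSC product metric. In general its scalar curvature is $2K_{\gamma_{s,\tau\beta(t)}}+O(\ell^{-2})$, uniformly in $s$ and $\tau$, and so it is PSC for some fixed $\ell=\ell_0\geq1$. Let first $\ell$ increase from $0$ to $\ell_0$ with $\tau=0$, and then $\tau$ from $0$ to $1$ with $\ell=\ell_0$.

At every stage, each side of the neck ends with a product piece of length $3\eps$ and cross-section $\gamma_{s,0}$. This is clear for $\tau=0$, and for $\ell=\ell_0$ the region $\{\eps\leq t\leq3\eps\}$ has length at least $3\eps$. Hence $Y$, with the new metric, is isometric to $(Y,g_s)$ with cylinders attached, and these cylinders are PSC with totally geodesic boundary. By Lemma \ref{lem:basic}(3) the deformation stays in $\pos^f(M;S)$. At its end the metric induced on $S$ is $\gamma_*$, and one more application of Lemma \ref{lem:interp}(b) completes the step.

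\smallskip
\emph{Second step: capping off.}
Call a metric on $M_S$ \emph{capped} if it is invariant, equals $|dx|^2$ near $\overline{B(1)}$, and is positive on $Y=M_S\setminus B(1)$. Fix an invariant function $\omega>0$ on $Y$ that equals $|x|^{-2}$ near $\partial Y$. By \eqref{eq:cyl}, the assignment $h\mapsto\omega\,h|_Y$ maps capped metrics continuously into $\pos^f(M;S)$. By the first step, $(g_s)$ is the image of a family $(h_s)_{s\in\partial D^n}$ of capped metrics. It suffices to fill in this family by capped metrics.

The Euclidean unit ball is positive, directly by \eqref{eq:Q}, so $h_s\in\pos^f(M_S)$ by Lemma \ref{lem:basic}(3). By hypothesis the family extends to a family $(h_s)_{s\in D^n}$ in $\pos^f(M_S)$. Apply Lemma \ref{lem:interp}(a) at the centres of the balls, with $b_s=|dx|^2$ and $\chi$ supported in $B(1)$. This does not alter $h_s$ for $s\in\partial D^n$, and allows us to assume that $h_s=|dx|^2$ on $B(r_0)$ for some $r_0\in(0,1)$ and all $s\in D^n$.

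\smallskip
\emph{Third step: removing the caps.}
Consider the functions $w_{s,0}$ of Lemma \ref{lem:blowup}. For small $r$, the boundary of $M_S\setminus B(r)$ has $H=-2/r$ and $\nu=-\partial_r$, so that
\[
B_{h_s}w_{s,0}=4\Big(\frac{\delta}{r^2}-\partial_ru_s\Big)-\frac2r\Big(u_s+\frac\delta r\Big)=\frac{2\delta}{r^2}+O(r^{-1}),
\]
uniformly in $s$. By Lemma \ref{lem:basic}(1) we can fix $r<r_0$ such that $h_s$ is positive on $M_S\setminus B(r)$ for all $s\in D^n$.

For $s\in\partial D^n$, the metric $h_s$ is positive on $M_S\setminus B(\rho)$ for every $\rho\in[r,1]$. Indeed, this manifold is obtained from $Y$ by attaching flat annuli, which are conformal to round cylinders and hence positive.

Let $\zeta$ be a cutoff function supported in $[0,e)$ and equal to $1$ on $[0,2]$, and let $\Psi_\rho$ be the flow of the vector field $\zeta(|x|)\,x$ at time $\log\rho$. For $\rho\leq1$ this diffeomorphism of $M_S$ commutes with $f$, equals $x\mapsto\rho x$ on $B(2)$, and maps $Y$ onto $M_S\setminus B(\rho)$. It follows that the metric $\rho^{-2}\Psi_\rho^*h_s$ is capped for all
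\[
(s,\rho)\in\big(\partial D^n\times[r,1]\big)\cup\big(D^n\times\{r\}\big).
\]
This parameter space is an $n$-disc, and on its boundary $\partial D^n\times\{1\}$ we recover the family $(h_s)_{s\in\partial D^n}$.
\end{proof}

\section{Least area spheres in families}\label{sec:spheres}

Throughout this section $(M,f)$ is as in Proposition \ref{prop:spheres}, and all metrics on $M$ are $f$-invariant. For such a metric $g$, with no curvature assumption, let $a(g)$ be the infimum of the areas of essential smooth maps $S^2\to M$. It is a continuous function of $g$, and by approximation Lipschitz maps give the same infimum. A \emph{minimiser} is an essential immersion $S^2\to M$ of area $a(g)$. We let $\Lambda(g)$ be the union of the images of all minimisers.

\begin{theorem}[Meeks--Yau]\label{thm:MY}
Minimisers exist, and each of them is an embedding or a double cover of an embedded projective plane. The images of two minimisers are equal or disjoint.
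\end{theorem}

The first sentence is \cite[Theorem 7]{MY}; see also \cite[Theorem 4.2]{HS}. The second comes from the exchange argument of \cite{MY}, which we recall because of its role here. If it failed, two minimisers would lift to distinct, intersecting embedded spheres $\Sigma_1,\Sigma_2$ in the universal cover. Such minimal surfaces are transverse except at finitely many points, at each of which the intersection consists of at least four arcs meeting at equal angles (see \cite[Section 1]{FHS}). So $\Sigma_1\cap\Sigma_2$ contains a piecewise $C^1$ simple closed curve. Let $D$ have least area among the four discs it bounds in $\Sigma_1$ and $\Sigma_2$; say $D\subset\Sigma_1$ and $\Sigma_2=D'\cup D''$. Both $D\cup D'$ and $D\cup D''$ have area at most $a(g)$, and one of them is essential. Rounding its corner near a transverse point decreases the area, a contradiction.

The set $\Lambda(g)$ is non-empty and $f$-invariant, so it meets every component of $M$.

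\begin{lemma}\label{lem:compact}
Let $g_i\to g$ and let $\iota_i$ be a minimiser for $g_i$. After reparametrisation, a subsequence of $(\iota_i)$ converges smoothly to a minimiser for $g$. In particular $\Lambda(g)$ is compact, and a compact set disjoint from $\Lambda(g)$ is disjoint from $\Lambda(g')$ for all $g'$ near $g$.
\end{lemma}

\begin{proof}
The $\iota_i$ are stable minimal immersions, and they are two-sided because $S^2$ is simply connected. By Schoen's estimate \cite{Sch}, their second fundamental forms are uniformly bounded. Their areas $a(g_i)$ converge to $a(g)$. By the standard compactness theorem for minimal immersions with bounded curvature and area, a subsequence converges smoothly, after reparametrisation, to an immersion of $S^2$ of area $a(g)$. The limit is homotopic to $\iota_i$ for large $i$, and so it is essential.
\end{proof}

We are going to cut in the complement of $\Lambda(g)$. This may be empty, as for a product metric on $S^2\times S^1$, so we first make room.

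\begin{lemma}\label{lem:gap}
Every map $\partial D^n\to\pos^f(M)$ is homotopic to the restriction of a family $(g_s)_{s\in D^n}$ of invariant metrics such that $R_{g_s}>0$ for $s\in\partial D^n$ and $\Lambda(g_s)\neq M$ for all $s\in D^n$.
\end{lemma}

\begin{proof}
Pick $p\notin\Fix(f)$, and charts around $Z=\{p,f(p)\}$ that are exchanged by $f$. By Lemma \ref{lem:interp}(a), the given map is homotopic to a family $(h_s)_{s\in\partial D^n}$ with $h_s=|dx|^2$ on some $B(r_0)$. Take $u_s$, $\psi$ and $\delta$ from Lemma \ref{lem:blowup}; the functions $u_s$ are invariant by uniqueness. By convexity we can extend $(h_s)$ over $D^n$ as a family of invariant metrics equal to $|dx|^2$ on $B(r_0)$, and $(u_s)$ as a family of invariant positive functions. Define $w_{s,\eta}$ by \eqref{eq:w} and set $g_s=w_{s,\eta}^4h_s$, with $\eta>0$ small. For $s\in\partial D^n$ this metric is PSC.

A fixed essential map $S^2\to M$ that avoids $Z$ shows that $a(g_s)\leq C$, independently of $s$ and $\eta$. On the other hand, in the coordinates $y=x/\eta$ we have
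\[
\eta^2g_s=\big(\eta\,u_s(\eta y)+\delta(1+|y|^2)^{-1/2}\big)^4|dy|^2\qquad\text{on }\{|y|\leq1\}.
\]
As $\eta\to0$ this converges smoothly, and uniformly in $s$, to a fixed metric. By the monotonicity formula, every closed immersed $g_s$-minimal surface through $p$ has area at least $c\eta^{-2}$, with $c>0$ independent of $s$ and $\eta$. For small $\eta$ we conclude that $p\notin\Lambda(g_s)$ for all $s$.
\end{proof}

\begin{definition}
A \emph{slab} is a pair $(S,N)$, where $S$ is an essential sphere system and $N$ is a compact bicollar neighbourhood of $S$. It is \emph{good for $g$} if
\begin{equation}\label{eq:good}
\int_{N|S}\big(8|du|^2+R_gu^2\big)+2\int_{S^+\cup S^-}H_gu^2>0\qquad\text{for all }u\in W^{1,2}(N|S)\setminus\{0\},
\end{equation}
where $S^\pm$ are the two copies of $S$ in the boundary of $N|S$. There is no term on $\partial N$.
\end{definition}

Like positivity, goodness is an open condition on $g$. Moreover, suppose that $R_g>0$ and that $(S_0,N_0),\dots,(S_m,N_m)$ are good for $g$, with the $N_i$ pairwise disjoint. Then
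\begin{equation}\label{eq:add}
g\in\pos^f(M;S_0\cup\dots\cup S_m).
\end{equation}
Indeed, the form \eqref{eq:Q} of the cut manifold is the sum of the forms \eqref{eq:good} and of the integral of $8|du|^2+R_gu^2$ over the complement of the $N_i$.

\begin{lemma}\label{lem:slab}
Suppose that $\Lambda(g)\neq M$, and let $O$ be an open neighbourhood of $\Lambda(g)$. Then there is a slab $(S,N)$ with $N\subset O\setminus\Lambda(g)$. If $R_g>0$, it can be chosen to be good for $g$.
\end{lemma}

\begin{proof}
Take $p\notin\Lambda(g)$ and a shortest geodesic from $\Lambda(g)$ to $p$. It leaves the image $\Gamma$ of some minimiser $\iota$ orthogonally, at a point $\iota(y_0)$. Let $\nu$ be the unit normal along $\iota$ that points along this geodesic at $y_0$. Let $\varphi>0$ be a first eigenfunction of the Jacobi operator of $\iota$:
\[
-\Delta\varphi-\big(|A|^2+\Ric(\nu,\nu)\big)\varphi=\lambda\varphi.
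\]
By stability $\lambda\geq0$. Since $\varphi$ is unique up to scale, it descends to $\Gamma$. Put
\[
E(y,t)=\exp_{\iota(y)}\big(t\varphi(y)\nu(y)\big).
\]
For small $t_0>0$ the set $T=E(S^2\times(-t_0,t_0))$ is a tubular neighbourhood of $\Gamma$, and $E$ maps $S^2\times(0,t_0)$ diffeomorphically onto a component $U$ of $T\setminus\Gamma$. This also holds when $\Gamma$ is a projective plane, which is one-sided as $M$ is orientable. The surfaces $\Sigma_t=E(S^2\times\{t\})$, $0<t<t_0$, are embedded essential spheres.

\smallskip
\emph{For small $t>0$ the sphere $\Sigma_t$ misses $\Lambda(g)$.}
Otherwise there are minimisers $\iota_i$ that meet $\Sigma_{t_i}$, with $t_i\to0$. By Theorem \ref{thm:MY} their images are disjoint from $\Gamma$. By Lemma \ref{lem:compact} we may assume that they converge smoothly to a minimiser, whose image meets $\Gamma$ and hence equals $\Gamma$. For large $i$, therefore, $\iota_i$ takes values in $U$ and is transverse to the curves $t\mapsto E(y,t)$. Its composition with the projection $U\to S^2$ is a local diffeomorphism, and so it is onto. Thus $\Lambda(g)$ contains points $E(y_0,t)$ with $t>0$ arbitrarily small. These are closer to $p$ than $\iota(y_0)$, which is absurd.

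\smallskip
\emph{Construction of the slab.}
If $f(\Gamma)\neq\Gamma$, the two surfaces are disjoint and we may assume $f(T)\cap T=\emptyset$. If $f(\Gamma)=\Gamma$, then $f$ preserves $\varphi$, and hence $T$ and the function $|t|$. So either $f(U)\cap U=\emptyset$, or $f$ preserves each $\Sigma_t$. For small $\eps>0$ we thus obtain a slab in $O\setminus\Lambda(g)$ by setting
\[
N'=E\big(S^2\times[\eps/2,\sqrt\eps\,]\big),\qquad N=N'\cup f(N'),\qquad S=\Sigma_\eps\cup f(\Sigma_\eps).
\]

\smallskip
\emph{Goodness.}
Assume $R_g>0$. By symmetry it is enough to check \eqref{eq:good} on $N'$. Below, $C$ denotes constants independent of $\eps$, and $\|u\|$ is the norm in $W^{1,2}(N'|\Sigma_\eps)$. With respect to the normal pointing towards increasing $t$, the mean curvature of $\Sigma_\eps$ is $H=\eps\lambda\varphi+O(\eps^2)$. Since $\lambda\geq0$,
\[
-C\eps^2\leq H\leq C\eps.
\]
Let $u_-$ and $u_+$ be the traces of $u$ on $\Sigma_\eps$ from the sides $t<\eps$ and $t>\eps$. On a product $S^2\times[0,d]$ one has $\int_{S^2\times\{0\}}u^2\leq\frac2d\int u^2+2d\int|\partial_tu|^2$. Our two sides have widths $\eps/2$ and $\sqrt\eps-\eps$, so
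\[
\int_{\Sigma_\eps}u_-^2\leq C\eps^{-1}\|u\|^2,\qquad\int_{\Sigma_\eps}u_+^2\leq C\eps^{-1/2}\|u\|^2.
\]
The boundary term in \eqref{eq:good} is therefore
\[
2\int_{\Sigma_\eps}H\,(u_-^2-u_+^2)\geq-C(\eps+\sqrt\eps\,)\|u\|^2.
\]
The interior term is at least $\min\{8,\min R_g\}\|u\|^2$, which prevails for small $\eps$.
\end{proof}

It remains to choose the slabs coherently. We do so in $n+1$ rounds, each time placing the new slabs closer to $\Lambda(g_s)$ than the earlier ones.

\begin{proof}[Proof of Proposition \ref{prop:spheres}]
Let $(g_s)_{s\in D^n}$ be given by Lemma \ref{lem:gap}. We construct finite collections $\mathcal V_0,\dots,\mathcal V_n$ of compact subsets of $D^n$, such that the relative interiors of the members of each collection cover $D^n$. Every $V\in\mathcal V_j$ will come with a slab $(S_V,N_V)$ satisfying:
\begin{enumerate}
\item[(i)] $N_V\cap\Lambda(g_s)=\emptyset$ for all $s\in V$;
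\item[(ii)] $(S_V,N_V)$ is good for $g_s$ for all $s\in V\cap\partial D^n$;
\item[(iii)] $N_V\cap N_{V'}=\emptyset$ whenever $V'\in\mathcal V_i$, $i<j$, and $V\cap V'\neq\emptyset$.
\end{enumerate}
Suppose the collections $\mathcal V_i$ with $i<j$ are given, and fix $s\in D^n$. Let $O$ be the complement in $M$ of the union of the $N_{V'}$, taken over the earlier sets $V'$ that contain $s$. By (i), $O$ is an open neighbourhood of $\Lambda(g_s)$. Lemma \ref{lem:slab} provides a slab in $O\setminus\Lambda(g_s)$, which is good for $g_s$ if $s\in\partial D^n$. Attach it to a compact neighbourhood $V$ of $s$. If $V$ is small enough, then (i) holds by Lemma \ref{lem:compact}. Property (ii) holds by openness if $s\in\partial D^n$, and vacuously otherwise. Property (iii) holds as soon as $V$ misses the finitely many earlier sets that do not contain $s$. Passing to a finite subcover defines $\mathcal V_j$.

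Triangulate $D^n$ so finely that the closed star of every simplex lies in a member of each $\mathcal V_j$. For each $j$-dimensional simplex $\kappa$, choose $V(\kappa)\in\mathcal V_j$ containing the closed star of $\kappa$. A simplex $c$ of the barycentric subdivision corresponds to a chain $\kappa_0\subsetneq\dots\subsetneq\kappa_m$, and $c\subset\kappa_m\subset V(\kappa_i)$ for all $i$. The $\kappa_i$ have different dimensions, so by (iii) the sets $N_{V(\kappa_i)}$ are pairwise disjoint. Hence
\[
S(c)=S_{V(\kappa_0)}\cup\dots\cup S_{V(\kappa_m)}
\]
is an essential sphere system, and it increases with $c$. By (ii) and \eqref{eq:add},
\begin{equation}\label{eq:carried}
g_s\in\pos^f(M;S(c))\qquad\text{for all }s\in c\cap\partial D^n.
\end{equation}

The triangulation in the statement is the second barycentric subdivision. Each of its simplices $\sigma$ corresponds to a chain $c_0\subsetneq\dots\subsetneq c_k$, and we set $S_\sigma=S(c_0)$. Passing to a face of $\sigma$ can only enlarge the smallest member of the chain, which gives (1). Since $\sigma\subset c_k$ and $S_\sigma\subset S(c_k)$, property (2) follows from \eqref{eq:carried} and \eqref{eq:mono}.
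\end{proof}

\appendix

\section{The interpolation of positive metrics}\label{app:interp}

The reason behind Lemma \ref{lem:interp} is classical: after an integration by parts, $Q_g$ involves only first derivatives of $g$ near a point, and only one normal derivative near the boundary.

\begin{proof}[Proof of Lemma \ref{lem:interp}]
We first write the scalar curvature of an arbitrary metric $h$, near $Z$, in the form
\begin{equation}\label{eq:div}
R_h=\dv_hV_h+F_h.
\end{equation}
In case (a) we take $V_h^k=h^{ij}\Gamma^k_{ij}-h^{ik}\Gamma^j_{ij}$ in the given charts. Then $V_h$ is linear and $F_h$ is quadratic in $\partial h$, with coefficients depending smoothly on $h$.

In case (b) let $\nu=-\nabla t/|\nabla t|$, and let $A$, $H$, $K$ be the second fundamental form, mean curvature and Gauss curvature of the level sets of $t$. The Gauss equation and the identity $\Ric(\nu,\nu)=\dv(\nabla_\nu\nu-H\nu)+H^2-|A|^2$ give \eqref{eq:div} with
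\[
V_h=2(\nabla_\nu\nu-H\nu),\qquad F_h=2K+H^2-|A|^2.
\]
Here $\nabla_\nu\nu$ is the tangential gradient of $\log|\nabla t|$. In collar coordinates $(y^1,y^2,t)$ we have $A_{ab}=\Gamma^t_{ab}/|\nabla t|$ for $a,b\in\{1,2\}$. So the only $t$-derivatives that enter $V_h$ and $F_h$ are the first derivatives $\partial_th_{ab}$ of the tangential components. Note also that $h(V_h,\nu)=-2H$.

In both cases, multiply $V_h$ by a fixed cutoff function equal to $1$ near $Z$, and define $F_h$ on all of $Y$ by \eqref{eq:div}. On integrating by parts the boundary terms cancel, and
\begin{equation}\label{eq:first}
Q_h(u)=8\int_Y|du|_h^2\,d\mu_h+\int_Y\big(F_hu^2-d(u^2)(V_h)\big)\,d\mu_h.
\end{equation}

Fix a smooth function $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
\chi_i=\chi_0(3+i^{-1}\log t)\ \text{ in case (a)},\qquad\chi_i=\chi_0(it)\ \text{ in case (b)}.
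\]
The supports shrink to $Z$, and we claim that $\chi=\chi_i$ works for all large $i$. If not, then along a subsequence there are $s_i\to s$, $\tau_i\in[0,1]$ and functions $u_i$ such that
\[
Q_{h_i}(u_i)\leq0,\qquad\|u_i\|_{W^{1,2}}=1,\qquad\text{where }h_i=g_{s_i}+\tau_i\chi_i\,(b_{s_i}-g_{s_i}).
\]
Norms refer to $g=g_s$. The metrics $h_i$ are uniformly equivalent to $g$, and converge to $g$ smoothly on compact subsets of $Y\setminus Z$. Moreover
\begin{equation}\label{eq:conv}
V_{h_i}\to V_g\ \text{ in }L^3,\qquad F_{h_i}\to F_g\ \text{ in }L^{3/2}.
\end{equation}
In case (a) this holds because
\[
\int|d\chi_i|^3\leq Ci^{-3}\int_{e^{-2i}}^{e^{-i}}\frac{dt}{t}=Ci^{-2},
\]
so that $\partial h_i\to\partial g$ in $L^3$. In case (b) all tangential derivatives of $h_i$ are uniformly bounded. So are the derivatives $\partial_t(h_i)_{ab}$, because $(b_{s_i}-g_{s_i})_{ab}=O(t)$. Thus $V_{h_i}$ and $F_{h_i}$ are uniformly bounded, and \eqref{eq:conv} follows by dominated convergence. In both cases \eqref{eq:conv} persists after multiplication by the densities $d\mu_{h_i}/d\mu_g$, which are bounded and tend to $1$ almost everywhere.

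Passing to a subsequence, $u_i\to u$ weakly in $W^{1,2}$ and strongly in $L^2$. By the Sobolev embedding $W^{1,2}\subset L^6$, we have $u_i^2\to u^2$ weakly in $L^3$ and $d(u_i^2)\to d(u^2)$ weakly in $L^{3/2}$. Hence the second integral in \eqref{eq:first} for $(h_i,u_i)$ converges to the one for $(g,u)$. The first integral is lower semicontinuous, as one sees by restricting it to compact subsets of $Y\setminus Z$. Therefore $Q_g(u)\leq0$, and $u=0$ because $g$ is positive.

The second integral thus tends to zero, and $Q_{h_i}(u_i)\leq0$ forces $\|du_i\|_{L^2}\to0$. Since also $u_i\to0$ in $L^2$, this contradicts $\|u_i\|_{W^{1,2}}=1$.
\end{proof}

\end{document}
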